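\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\title{\bf\Large Tangency graphs and the density problem for M\"obius semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoccoz asked whether a tuple of matrices in $\SL$ with no elliptic product must be a limit of uniformly hyperbolic tuples. The counterexamples found so far are degenerate. We settle the question for tuples that generate nonelementary semigroups bounded away from the identity, where the answer is again no. In fact, we prove that a tuple whose semigroup is free, discrete and purely hyperbolic is uniformly hyperbolic, and that no two of these three properties place a tuple even in the closure of the hyperbolic locus. Three generators suffice for a counterexample, and two do not. The proofs rest on the tangency graphs that Jacques and Short introduced for compositions of M\"obius transformations of a disc.
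\end{abstract}

\section{Introduction}

This paper concerns the boundary of uniform hyperbolicity for finitely generated semigroups of real M\"obius transformations. Let $\cF=(f_1,\dots,f_N)$ be a tuple of matrices in $\SL$. We use the same symbol for a matrix and for its action on the upper half-plane $\mathbb{H}$ and on $\Rb=\mathbb{R}\cup\{\infty\}$. A \emph{word} $w$ is a finite product of entries of $\cF$, nonempty unless we say otherwise, and $|w|$ is its length. The tuple is \emph{uniformly hyperbolic} if there are constants $c>0$ and $\lambda>1$ such that $\|w\|\geq c\lambda^{|w|}$ for every word $w$. These tuples form the \emph{hyperbolic locus} $\cH$, and the tuples that have an elliptic word form the \emph{elliptic locus} $\cE$. The two loci are disjoint open subsets of $\SL^N$, and a theorem of Avila \cite[Proposition~6]{Yo} says that $\overline{\cE}$ is the complement of $\cH$.

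Yoccoz \cite{Yo} asked whether, likewise, $\overline{\cH}$ is the complement of $\cE$. The question reappears as \cite[Question~4]{ABY}, and it has a positive answer when $N=2$ \cite[Theorem~3.3]{ABY}. For $N>2$, Jacques and Short \cite{JS2} gave a counterexample in which some word is the identity, and they suggested reformulating the question. Christodoulou \cite{Ch} showed that merely excluding the identity is not enough; his example is \emph{elementary}, meaning that the semigroup has a finite orbit in $\overline{\mathbb{H}}$. He proposed that the complement of $\cH$ be studied by means of the tuples that are \emph{semidiscrete and inverse free}, which are those for which the identity transformation is not in the closure of the semigroup. What is left of Yoccoz's question is the following \emph{density problem}, which as far as we know has remained open.
\begin{quote}
\emph{Does every nonelementary, semidiscrete and inverse-free tuple belong to $\overline{\cH}$?}
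\end{quote}
The corresponding statement for finitely generated Kleinian groups, that every such group is a limit of geometrically finite ones, is the density conjecture of Bers, Sullivan and Thurston, now a theorem \cite{NS,Oh}. We will see that its counterpart for semigroups is false, even under much stronger hypotheses.

We call a tuple \emph{free} if distinct words give distinct transformations, \emph{discrete} if its semigroup has no accumulation point in the M\"obius group, and \emph{purely hyperbolic} if every word is hyperbolic. We call it \emph{proper} if $\|w\|\to\infty$ as $|w|\to\infty$. A free and discrete tuple is proper, and a proper tuple is semidiscrete and inverse free. Our first result is positive.

\begin{theorem}\label{thm:proper}
A tuple is uniformly hyperbolic if and only if it is proper and has no parabolic word. In particular, every free, discrete and purely hyperbolic tuple belongs to $\cH$.
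\end{theorem}

Inside a Fuchsian group the parabolic words can be removed by a deformation, and this gives a density theorem.

\begin{theorem}\label{thm:fuchsian}
Every free tuple that generates a subsemigroup of a Fuchsian group belongs to $\overline{\cH}$.
\end{theorem}

The remaining theorems show that if any one of the three hypotheses in the second sentence of Theorem~\ref{thm:proper} is dropped, then the tuple need not lie even in $\overline{\cH}$. Consider the matrices
\begin{equation}\label{eq:example}
A_0=\begin{pmatrix}5/4&0\\0&4/5\end{pmatrix},\qquad C_0=\begin{pmatrix}15&-181\\1&-12\end{pmatrix},\qquad B_0=C_0A_0^{-1}C_0^{-1}.
\end{equation}
Thus $A_0(z)=\tfrac{25}{16}z$ and $C_0(z)=15-1/(z-12)$.

\begin{theorem}\label{thm:three}
The triple $(A_0,B_0,C_0)$ does not belong to $\overline{\cH}$, although its semigroup is nonelementary, purely hyperbolic, and contained in a Schottky group. For each $N\geq3$ there is an $N$-tuple with the same properties.
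\end{theorem}

This answers the density problem for every $N$. The triple is not free, because $B_0C_0A_0=C_0$, but it is a limit of free counterexamples. Let $\alpha_f$ and $\beta_f$ be the attracting and repelling fixed points of a hyperbolic transformation $f$.

\begin{theorem}\label{thm:local}
There is an open neighbourhood $\mathcal{U}$ of $(A_0,B_0,C_0)$ such that
\[
\mathcal{U}\setminus\cE=\{(A,B,C)\in\mathcal{U}\,:\,\tr A=\tr B\text{ and }C(\alpha_A)=\beta_B\}.
\]
Every triple in this set is nonelementary, purely hyperbolic, semidiscrete and inverse free, and lies outside $\overline{\cH}$. The free triples are dense in the set.
\end{theorem}

The hardest case is the one closest to the density conjecture for groups.

\begin{theorem}\label{thm:main}
For some $N$ there is a nonelementary, free and discrete $N$-tuple that does not belong to $\overline{\cH}$.
\end{theorem}

The semigroup in Theorem~\ref{thm:main} has parabolic elements, by Theorem~\ref{thm:proper}, and no small perturbation makes them all hyperbolic. Our value of $N$ is large, and we do not know the least possible value.

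The idea behind all of the proofs comes from another paper of Jacques and Short \cite{JS1}, about finitely many M\"obius transformations that map a disc into itself. They show that the nested images of the disc can fail to shrink to a point only if they are eventually tangent. They record the tangencies in a finite directed graph, and along a path in the graph they conjugate the transformations to affine maps, so that the outcome is decided by a series of products of multipliers. We have no invariant disc, but the common points of the forward and backward limit sets serve as points of tangency. For Theorem~\ref{thm:proper} we prove that there are only finitely many such points and then use the series. For the counterexamples we prescribe tangencies that cannot be pulled apart.

Some other debts should be recorded. The condition $C(\alpha_A)=\beta_B$ is a heteroclinic connection in the sense of \cite[Section~4]{ABY}, where bifurcations through such connections are studied at the boundary of a component of $\cH$. The new feature of \eqref{eq:example} is that elliptic words appear on \emph{both} sides of the connection, for a reason akin to Newhouse's gap lemma. Also, we recall that a generator of the same form as $B_0$ is used in \cite{JS2} to produce a discrete semigroup that preserves no finite union of intervals.

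We write $\rho$ for the hyperbolic metric on $\mathbb{H}$, and $\ell(f)$ for the translation length of a hyperbolic transformation $f$, so that $|\tr f|=2\cosh\tfrac12\ell(f)$.

\section{The tangency graph of a proper tuple}

This section contains the proofs of Theorems~\ref{thm:proper} and~\ref{thm:fuchsian}.

Let $\cF$ be a proper tuple. Let $\Lambda^+$ and $\Lambda^-$ be the sets of accumulation points in $\Rb$ of the points $w(i)$ and the points $w^{-1}(i)$, respectively, where $w$ runs over all words. These sets are compact and nonempty, and $f(\Lambda^+)\subset\Lambda^+$ and $f^{-1}(\Lambda^-)\subset\Lambda^-$ for each entry $f$ of $\cF$. Define
\[
T=\Lambda^+\cap\Lambda^-.
\]
We need the standard convergence property of M\"obius transformations: if $g_n(i)\to x$ and $g_n^{-1}(i)\to y$, where $x,y\in\Rb$, then $g_n\to x$ locally uniformly on $\Rb\setminus\{y\}$, and the chordal derivatives of the maps $g_n$ tend to $0$ locally uniformly there.

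\begin{lemma}\label{lem:empty}
If $\cF$ is proper and $T$ is empty, then $\cF\in\cH$.
\end{lemma}
\begin{proof}
Let $M$ be a compact neighbourhood of $\Lambda^+$ in $\Rb$ that misses $\Lambda^-$. By the convergence property, there is an integer $L$ such that each word of length at least $L$ maps $M$ into itself with chordal derivative at most $\tfrac12$. A word $w$ of length $n\geq L$ is a product of $\lfloor n/L\rfloor$ such words. Its chordal derivative is everywhere at least $\|w\|^{-2}$, so $\|w\|^2\geq2^{\lfloor n/L\rfloor}$.
\end{proof}

The next lemma is where we use the fact that $\mathbb{H}$ has two dimensions.

\begin{lemma}\label{lem:finite}
If $\cF$ is proper and purely hyperbolic, and $\cF\notin\cH$, then $T$ is finite.
\end{lemma}
\begin{proof}
Let $O^+$ consist of the points $w(\alpha_f)$ and let $O^-$ consist of the points $w^{-1}(\beta_f)$, where $f$ is an entry of $\cF$ and $w$ is a word, possibly empty. If $O^+$ were a single point, then the entries would share an attracting fixed point, and $\cF$ would be uniformly hyperbolic. So $O^+$ has at least two points. Given $x\in\Lambda^+$, choose words $w_n$ such that $w_n(i)\to x$ and $w_n^{-1}(i)$ converges, to $y$ say, and choose $z\in O^+\setminus\{y\}$. Then $w_n(z)\to x$. Hence $\Lambda^+\subset\overline{O^+}$, and in the same way $\Lambda^-\subset\overline{O^-}$.

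Let $L=\max_f\rho(i,f(i))$. As $\cF$ is proper, there is an integer $m$ such that $\rho(i,w(i))>2L$ whenever $|w|\geq2m$. For words $u$ and $v$ of length $m$, let $X_u$ be the union of the geodesic segments $[uw(i),uwf(i)]$, and let $Y_v$ be the union of the segments $[(wv)^{-1}(i),(fwv)^{-1}(i)]$, with $f$ and $w$ as before. These sets are path connected. Moreover, $X_u\cap Y_v=\varnothing$, since otherwise $\rho(i,w'vuw(i))\leq2L$ for some $w$ and $w'$. Each point $w(\alpha_f)$ is the limit of the sequence $wf^n(i)$, so it is the endpoint of a path in one of the sets $X_u$. Likewise, each point of $O^-$ is the endpoint of a path in one of the sets $Y_v$.

Suppose that $T$ is infinite, and let $k>N^{2m}$. Approximating $2k$ points of $T$, we obtain distinct points $x_1,y_1,\dots,x_k,y_k$, in this cyclic order, with $x_j\in O^+$ and $y_j\in O^-$. There are indices $j\neq j'$ such that $x_j$ and $x_{j'}$ are endpoints of paths in the same set $X_u$, and $y_j$ and $y_{j'}$ are endpoints of paths in the same set $Y_v$. A path in $X_u$ from $x_j$ to $x_{j'}$ must cross a path in $Y_v$ from $y_j$ to $y_{j'}$, which is a contradiction.
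\end{proof}

Suppose now that $T$ is finite. The \emph{tangency graph} of $\cF$ has vertex set $T$, and it has an edge from $q$ to $p$ for each entry $f$ such that $f(q)=p$. For $p\in T$, let $\phi_p$ be the rotation about $i$ that takes $p$ to $\infty$. To each edge there corresponds an affine map
\[
\phi_pf\phi_q^{-1}(z)=\gamma z+b,\qquad \gamma>0,\quad b\in\mathbb{R}.
\]
We call $\gamma$ the \emph{weight} of the edge. The weight of a path is the product of the weights of its edges. The proof of the following lemma adapts the calculation in \cite[Section~3]{JS1}.

\begin{lemma}\label{lem:weights}
Suppose that $\cF$ is proper, $T$ is finite, and $p\in T$. Then $p$ can be reached from a closed path of weight at least $1$, and a closed path of weight at most $1$ can be reached from $p$.
\end{lemma}
\begin{proof}
Let $q\in T$ and let $f$ be an entry with $f^{-1}(q)\notin T$. Since $f^{-1}(q)\in\Lambda^-$, we have $f^{-1}(q)\notin\Lambda^+$, so the points $\phi_qfw(i)$ form a bounded subset of $\mathbb{C}$. There is therefore a constant $R>1$ with this property: if $q\in T$ and $|\phi_qfw(i)|>R$ for some word $w$, possibly empty, then $f^{-1}(q)\in T$.

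Suppose that every closed path from which $p$ can be reached has weight less than $1$. Then there are constants $K$ and $\theta<1$ such that each path of length $n$ ending at $p$ has weight at most $K\theta^n$. Take any word $g_1\dotsb g_m$, where each $g_j$ is an entry of $\cF$. Let $p_0=p$, and for $k=0,1,\dotsc$ define
\[
z_k=\phi_{p_k}g_{k+1}\dotsb g_m(i),\qquad p_{k+1}=g_{k+1}^{-1}(p_k),
\]
stopping at the first index $n$ for which $|z_n|\leq R$. The points $p_0,\dots,p_n$ belong to $T$, and $n\leq m$ because $|i|<R$. If $z\mapsto\gamma_kz+b_k$ is the affine map of the edge from $p_k$ to $p_{k-1}$ given by $g_k$, then
\[
z_0=\gamma_1\dotsb\gamma_nz_n+\sum_{k=1}^n\gamma_1\dotsb\gamma_{k-1}b_k.
\]
The right-hand side is bounded independently of the word. Hence $p\notin\Lambda^+$, which is false.

This proves the first assertion. The second follows on replacing each entry by its inverse, which reverses the edges and inverts their weights.
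\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
A uniformly hyperbolic tuple is clearly proper, and it has no parabolic word since the powers of a parabolic matrix grow linearly.

Conversely, suppose that $\cF$ is proper and has no parabolic word. No word is elliptic or the identity, because such a word has bounded powers. So $\cF$ is purely hyperbolic. Assume that $\cF\notin\cH$. Then $T$ is nonempty and finite, by Lemmas~\ref{lem:empty} and~\ref{lem:finite}. No closed path has weight $1$, because its word would be parabolic or the identity. By Lemma~\ref{lem:weights}, there is a path, possibly empty, from a closed path of weight $\gamma>1$ to a closed path of weight $\gamma'<1$. Write the affine maps of the two closed paths as
\[
F(z)=a+\gamma(z-a)\quad\text{and}\quad F'(z)=a'+\gamma'(z-a'),
\]
and let $G(z)=\gamma''z+b$ be the affine map of the path between them. Then
\[
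(F')^mGF^n(z)=a'+(\gamma')^m(G(a)-a')+\gamma''(\gamma')^m\gamma^n(z-a).
\]
For each $n$ we can choose $m\geq0$ so that $(\gamma')^m\gamma^n\in[\gamma',1]$. The resulting maps lie in a compact subset of the M\"obius group, and they differ from words of unbounded length only by two fixed rotations. This is impossible, as $\cF$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fuchsian}]
Let $\Gamma$ be the Fuchsian group generated by the entries of $\cF$. It is a classical fact that the inclusion of a finitely generated Fuchsian group in the M\"obius group is a limit of discrete faithful representations without parabolic elements: one replaces the cusps by funnels with short boundary geodesics. The images of $\cF$ under these representations lift to tuples that converge to $\cF$. They are free and discrete and have no parabolic words, so they belong to $\cH$, by Theorem~\ref{thm:proper}.
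\end{proof}

\section{Counterexamples with three generators}

We turn to Theorems~\ref{thm:three} and~\ref{thm:local}. The last proof found an obstruction to being proper, namely an attracting loop joined to a repelling loop. The triple \eqref{eq:example} has exactly this configuration: $A_0$ attracts at $\infty$, $B_0$ repels at $15$, and $C_0(\infty)=15$. Let $\mathcal{W}$ be the set of triples near $(A_0,B_0,C_0)$ for which $\tr A=\tr B$ and $C(\alpha_A)=\beta_B$.

\begin{lemma}\label{lem:off}
Every triple that is close enough to $(A_0,B_0,C_0)$ and is not in $\mathcal{W}$ has an elliptic word of the form $B^mCA^n$.
\end{lemma}
\begin{proof}
Write $A=\mu P_++\mu^{-1}P_-$ and $B=\nu Q_++\nu^{-1}Q_-$, where $\mu,\nu>1$ and $P_\pm$ and $Q_\pm$ are the spectral projections. Then
\begin{equation}\label{eq:trace}
\tr(B^mCA^n)=a\mu^n\nu^m+bX+cX^{-1}+d\mu^{-n}\nu^{-m},\qquad X=\mu^n\nu^{-m},
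\end{equation}
where
\[
a=\tr(Q_+CP_+),\quad b=\tr(Q_-CP_+),\quad c=\tr(Q_+CP_-),\quad d=\tr(Q_-CP_-).
\]
At $(A_0,B_0,C_0)$ we have $Q_\pm=C_0P_\mp C_0^{-1}$, so $(a,b,c,d)=(0,15,-12,0)$ and $\mu=\nu=\tfrac54$. The coefficient $a$ vanishes if and only if $C(\alpha_A)=\beta_B$ or $\alpha_B=\beta_A$, and the second alternative does not occur near our triple. So $\mathcal{W}$ is given by $a=0$ and $\mu=\nu$. The function $\varphi(X)=15X-12/X$ is increasing for $X>0$, it vanishes at $X_0=2/\sqrt5$, and $|\varphi|<7$ on $[\tfrac45X_0,\tfrac54X_0]$.

If the lemma is false, then there is a sequence of triples outside $\mathcal{W}$, converging to $(A_0,B_0,C_0)$, for which \eqref{eq:trace} always has modulus at least $2$. We suppress the index of the sequence, and we may assume that $a$ is always positive, always negative, or always zero.

Suppose that $a>0$. Choose $n$ so that $1\leq a\mu^{2n}<\mu^2$, and then choose $m$ so that $X_0/\nu\leq X<X_0$. Both $m$ and $n$ tend to infinity. Along a subsequence, $X\to X_*\in[\tfrac45X_0,X_0]$, and $a\mu^n\nu^m=a\mu^{2n}/X$ tends to a positive number $Y$. Let $\delta=-\varphi(X_*)$, so $0\leq\delta<7$. Replacing $(m,n)$ by $(m+r,n+r)$ in \eqref{eq:trace} and taking the limit gives
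\[
\left|\left(\tfrac{25}{16}\right)^rY-\delta\right|\geq2\qquad\text{for every integer } r.
\]
Letting $r\to-\infty$, we see that $\delta\geq2$. But then $\delta+2>\tfrac95(\delta-2)$, and $\tfrac95>\tfrac{25}{16}$, so one of the numbers $(\tfrac{25}{16})^rY$ lies in $(\delta-2,\delta+2)$. This is a contradiction. The case $a<0$ is the same, with $X$ chosen in $[X_0,\nu X_0)$.

Suppose that $a=0$, so $\mu\neq\nu$. Increasing $m$ and $n$ by $1$ multiplies $X$ by $\mu/\nu$, which is not $1$ but tends to $1$. Starting from large values of $m$ and $n$ for which $X$ lies on the appropriate side of $X_0$, and repeating this step, we can arrange that $X\to X_0$ and $m,n\to\infty$. Then \eqref{eq:trace} tends to $0$, which is again a contradiction.
\end{proof}

To study $\mathcal{W}$, we move the point of tangency to $\infty$. After conjugation by a transformation close to the identity, a triple in $\mathcal{W}$ has the form
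\begin{equation}\label{eq:normal}
A(z)=\lambda z,\qquad B=CHC^{-1},\qquad H(z)=\beta+(z-\beta)/\lambda,
\end{equation}
where $(\lambda,\beta,C)$ is close to $(\tfrac{25}{16},0,C_0)$. Conversely, all such parameters give triples in $\mathcal{W}$. Observe that
\begin{equation}\label{eq:affine}
H^mA^n(z)=\lambda^{n-m}z+\beta(1-\lambda^{-m}).
\end{equation}

\begin{lemma}\label{lem:on}
There is a number $\varepsilon>0$ such that, for each triple in $\mathcal{W}$ close enough to $(A_0,B_0,C_0)$, every word $w$ satisfies $|\tr w|\geq2+\varepsilon$.
\end{lemma}
\begin{proof}
The claim is clear for powers of $A$ and powers of $B$. Any other word has a cyclic permutation that neither begins with $A$ nor ends with $B$. Such a word is a product of blocks of the two kinds
\begin{equation}\label{eq:blocks}
B^mCA^n=CH^mA^n\quad(m,n\geq0),\qquad B^mA^n=CH^mC^{-1}A^n\quad(m,n\geq1).
\end{equation}
Let $J=[14,16]$, $J'=[14\tfrac14,15\tfrac34]$ and $V=\Rb\setminus(10\tfrac12,13\tfrac12)$. Since $C_0(V)=[14\tfrac13,15\tfrac23]$, we may assume that $C(V)\subset J'$.

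By \eqref{eq:affine}, the set $H^mA^n(J)$ lies to the right of $14-|\beta|$ if $n\geq m$, and to the left of $16/\lambda+|\beta|$ if $n<m$. As $16/\lambda$ is close to $10.24$, it lies in $V$ in both cases. If $m,n\geq1$, then $A^n(J)\subset[21,\infty]$, the map $C^{-1}$ takes this interval into $[11,13]$, and $H^m$ takes $[11,13]$ to the left of $13/\lambda+|\beta|$, so into $V$.

Thus each block, and hence each product of blocks, maps $J$ into $J'$. Such a transformation contracts the hyperbolic metric of the interior of $J$ by a definite factor, so it is hyperbolic, with translation length bounded below.
\end{proof}

\begin{lemma}\label{lem:free}
Fix $\lambda>1$ and $\beta\neq0$. Then the triple \eqref{eq:normal} is free for a dense set of matrices $C$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the group generated by $A$ and $H$, and first regard $C$ as a free generator of the free product $\Gamma*\langle C\rangle$. Each word in $A$, $B$ and $C$ consists of a power of $A$ (possibly trivial), then blocks of the form \eqref{eq:blocks}, then a power of $B$ (possibly trivial). When these are written in terms of $A$, $H$ and $C$, no $C$ cancels with a $C^{-1}$. Since $\beta\neq0$, equation \eqref{eq:affine} shows that $H^mA^n$ determines $m$ and $n$. So distinct words give distinct elements of $\Gamma*\langle C\rangle$.

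It now suffices, by analyticity and Baire's theorem, to show that each nontrivial element of $\Gamma*\langle C\rangle$ is a nontrivial transformation for some choice of $C$. This is clear for conjugates of elements of $\Gamma$ or of $\langle C\rangle$. Any other element is conjugate to a product $g_1C^{e_1}\dotsb g_rC^{e_r}$, where each $g_j\in\Gamma$ is nontrivial and each $e_j\neq0$. Choose a hyperbolic transformation whose pair of fixed points is disjoint from its image under each $g_j$, and let $C$ be a high power of it. The usual ping-pong argument shows that the product is not the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Lemmas~\ref{lem:off} and~\ref{lem:on} give $\mathcal{U}\setminus\cE=\mathcal{U}\cap\mathcal{W}$ for a small open neighbourhood $\mathcal{U}$. This set has empty interior, whereas $\cH$ is open and disjoint from $\cE$. Hence $\mathcal{U}$ does not meet $\cH$, or $\overline{\cH}$. The triples in $\mathcal{U}\cap\mathcal{W}$ are purely hyperbolic, semidiscrete and inverse free, by Lemma~\ref{lem:on}. They are nonelementary because $A$ and $B$ are hyperbolic and have no common fixed point. The last assertion follows from Lemma~\ref{lem:free}.
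\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The map $C_0$ takes the exterior of the circle $|z-12|=1$ onto the interior of the circle $|z-15|=1$. These circles are disjoint, and both lie in the annulus $\tfrac{21}2<|z|<\tfrac{25}{16}\cdot\tfrac{21}2$, which is a fundamental domain for $A_0$. So $A_0$ and $C_0$ generate a Schottky group, which contains $B_0$. The other properties of the triple follow from Theorem~\ref{thm:local}. For $N>3$, append the entries $A_0^2,\dots,A_0^{N-2}$. This does not change the semigroup, and the first three entries of a uniformly hyperbolic tuple form a uniformly hyperbolic triple.
\end{proof}

\section{Chains of tangent bands}

Here we construct free and discrete tuples whose tangencies force given products of the entries \emph{and their inverses} to have locally minimal translation length. In the next section we choose products whose lengths cannot all be increased.

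Let $\kappa=3+2\sqrt2$, and let $h(z)=\kappa z$. For $\delta>0$, define
\[
Z(\delta)=\{x\in\mathbb{R}\,:\,\delta<|x|<\kappa\delta\}.
\]
A \emph{band} is an image of such a set under a M\"obius transformation. The rotation $z\mapsto(1+z)/(1-z)$ cyclically permutes the four endpoints $\pm(\sqrt2-1)$ and $\pm(\sqrt2+1)$ of $Z(\sqrt2-1)$. Consequently, for any two bands $R$ and $D$ there is a M\"obius transformation that maps $\Rb\setminus\overline R$ onto $D$. The constant $\kappa$ is extremal in the following sense.

\begin{lemma}\label{lem:quad}
The distances $d$ and $d'$ between the two pairs of opposite sides of an ideal quadrilateral in $\mathbb{H}$ satisfy $d+d'\geq2\log\kappa$.
\end{lemma}
\begin{proof}
The standard identity $\sinh\tfrac12d\,\sinh\tfrac12d'=1$ (see \cite[Section~7.17]{Be}) gives
\[
\cosh\tfrac12(d+d')=\cosh\tfrac12(d-d')+2\geq3=\cosh(\log\kappa).\qedhere
\]
\end{proof}

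Let $\cG$ be a finite subset of $\SL$, and let $\omega=s_1\dotsb s_K$ be a formal product of elements of $\cG$ and their inverses. Define the transformations
\[
b_k=h^{-2k}s_1\dotsb s_k,\qquad k=0,\dots,K.
\]
We say that $\omega$ is \emph{admissible} if $b_K$ is the identity, so that $\ell(\omega)=2K\log\kappa$, and if for each $s\in\cG$:
\begin{enumerate}[label=(\roman*),leftmargin=25pt,topsep=2pt,itemsep=0pt]
\item the $2K$ transformations $b_k$ and $b_ks^{-1}$, for $0\leq k<K$, are distinct;
\item whenever two of them, $b$ and $c$, satisfy $b^{-1}(0)=c^{-1}(0)$, the map $cb^{-1}$ is a power of $h^2$.
\end{enumerate}

\begin{theorem}\label{thm:chain}
Let $\Omega$ be a finite set of at least two admissible products. There is a nonelementary, free and discrete tuple $\cF$ that has entries $x_s$ and $x_s'$ with $x_s^{-1}x_s'=s$ for each $s\in\cG$, and has the following property. If $\widetilde{\cF}$ is close enough to $\cF$ and $\widetilde{\cF}\notin\cE$, then
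\[
\ell(\widetilde\omega)\geq\ell(\omega)\qquad\text{for each }\omega\in\Omega,
\]
where $\widetilde\omega$ is obtained from $\omega$ by replacing each $s$ with $\widetilde s=\widetilde x_s^{\,-1}\widetilde x_s'$.
\end{theorem}
\begin{proof}
We begin by placing the bands. Take $\omega=s_1\dotsb s_K$ in $\Omega$ and a small number $\delta>0$. For $k=1,\dots,K$, define
\[
D_k=b_k^{-1}Z(\delta),\qquad
R_k=\begin{cases}sb_k^{-1}Z(\delta/\kappa)&\text{if } s_k=s,\\ b_k^{-1}Z(\delta/\kappa)&\text{if } s_k=s^{-1},\end{cases}
\]
where $s\in\cG$. We say that $R_k$ is \emph{attached} to $s$, and we read the index of $D_k$ modulo $K$.

Fix $s\in\cG$. We claim that the bands $D_k$, the bands $s(D_k)$, and the bands $R_k$ attached to $s$ are pairwise disjoint. Each is of the form $b^{-1}Z(\delta)$ or $b^{-1}Z(\delta/\kappa)$, where $b$ is one of the transformations in (i); call $b^{-1}(0)$ its \emph{centre}. Bands with different centres are disjoint if $\delta$ is small. By (i) and (ii), bands with the same centre are images, under a single transformation, of sets $Z(\kappa^j\delta)$ with different integers $j$. This proves the claim.

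Carry out this construction for each $\omega\in\Omega$ in turn, taking each $\delta$ much smaller than the one before. There are finitely many centres, and a band lies at chordal distance comparable to $\delta$ from its centre, so bands that come from different products have disjoint closures. Let $D$ be the union of all the bands $D_k$, for all the products.

If the numbers $\delta$ are small enough, then we can choose two short open intervals $U$ and $W$, with closures disjoint from each other and from $\overline D$, so that the set $M_0=D\cup U\cup W$ has this property: for each $s\in\cG$, the sets $M_0$ and $s(M_0)$ are disjoint from each other and from the bands attached to $s$. We can also choose an open interval $U_s$ that misses $M_0$, $s(M_0)$ and those bands. Let $\Phi_s\in\SL$ map $\Rb\setminus U_s$ onto a closed interval $J_s\subset U$, with the intervals $J_s$ pairwise disjoint.

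The entries of $\cF$ are
\[
x_s=\Phi_s\quad\text{and}\quad x_s'=\Phi_ss\qquad(s\in\cG),
\]
together with one further entry $y_k$ for each $\omega$ and each $k$. The map $y_k$ takes the complement of $\Phi_s(\overline{R_k})$ onto $D_k$, where $R_k$ is attached to $s$.

We next check that $\cF$ is free and discrete. Let
\[
M=D\cup W\cup\bigcup_{s\in\cG}\Phi_s\big(M_0\cup s(M_0)\big),
\]
so $M\subset M_0$. Then $x_s(M)\subset\Phi_s(M_0)$ and $x_s'(M)\subset\Phi_s(s(M_0))$. Also, $\Phi_s^{-1}(M)$ is contained in the open set $M_0\cup s(M_0)\cup U_s$, which misses the closure of each band attached to $s$. Therefore $y_k(M)\subset D_k$. So the entries of $\cF$ map $M$ into pairwise disjoint subsets of $M\setminus W$. It follows that the images of $W$ under distinct words are disjoint. Hence $\cF$ is free, and no sequence of distinct words converges to a M\"obius transformation.

The map $y_k$ takes $\Rb\setminus J_s$ into $D_k$, and $y_k^{-1}$ takes $J_s$ into $\Phi_s(\overline{R_k})$. So $y_k$ is hyperbolic, with one fixed point in $\overline{D_k}$ and the other in $\Phi_s(\overline{R_k})$. Two such maps that come from different products have no common fixed point, so $\cF$ is nonelementary.

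It remains to prove the inequality, for a fixed $\omega\in\Omega$. Let $(\xi_k,\eta_k)$ be $(x_s,x_s')$ if $s_k=s$, and $(x_s',x_s)$ if $s_k=s^{-1}$. Then $s_k=\xi_k^{-1}\eta_k$. Write $w_k=s_1\dotsb s_k$ and $R_k'=\Phi_s(R_k)$, where $R_k$ is attached to $s$. The transformation $w_{k-1}\xi_k^{-1}=w_k\eta_k^{-1}$ takes the three bands
\[
\xi_k(D_{k-1}),\quad R_k',\quad\eta_k(D_k)\qquad\text{onto}\qquad Z(\kappa^{2k-2}\delta),\quad Z(\kappa^{2k-1}\delta),\quad Z(\kappa^{2k}\delta),
\]
respectively. We call two endpoints of each band \emph{inner} and two \emph{outer}, according to their moduli in this picture. Then $\xi_k$ maps the outer endpoints of $D_{k-1}$ to the inner endpoints of $R_k'$, and $\eta_k$ maps the inner endpoints of $D_k$ to the outer endpoints of $R_k'$. Also, $y_k$ maps the four endpoints of $R_k'$ to those of $D_k$.

These tangencies define a directed graph on the $8K$ endpoints, in which each vertex has one incoming edge and one outgoing edge. The graph is therefore a disjoint union of cycles. Choose a vertex $p$ on each cycle, and let $v$ be the word read around the cycle from $p$. Then $v(p)=p$, and $v$ is not the identity because $\cF$ is free. If $\widetilde{\cF}$ is close to $\cF$ and is not in $\cE$, then the corresponding word $\widetilde v$ is not elliptic, so it has a fixed point in $\Rb$ close to $p$. Carry this point around the cycle using the entries of $\widetilde{\cF}$. We obtain perturbed endpoints that satisfy all of the same tangency relations with respect to $\widetilde{\cF}$.

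Let $L_k$ and $L_k'$ be the geodesics that join the perturbed inner endpoints and the perturbed outer endpoints of $D_k$, respectively. They are opposite sides of an ideal quadrilateral, and $\widetilde y_k$ maps $\widetilde\xi_k(L_{k-1}')$ and $\widetilde\eta_k(L_k)$ to the other two sides. By Lemma~\ref{lem:quad},
\begin{equation}\label{eq:step}
\rho(\widetilde w_{k-1}L_{k-1}',\widetilde w_kL_k)+\rho(\widetilde w_kL_k,\widetilde w_kL_k')\geq2\log\kappa.
\end{equation}
The geodesics
\[
L_0',\ \widetilde w_1L_1,\ \widetilde w_1L_1',\ \dots,\ \widetilde w_KL_K,\ \widetilde w_KL_K'=\widetilde\omega L_0'
\]
are close to the semicircles with centre $0$ and radii $\kappa\delta,\kappa^2\delta,\dots,\kappa^{2K+1}\delta$. The axis of $\widetilde\omega$ is close to the imaginary axis, so it crosses them in this order, and its segment between the first and the last has length $\ell(\widetilde\omega)$. Summing \eqref{eq:step} over $k$ gives $\ell(\widetilde\omega)\geq2K\log\kappa=\ell(\omega)$.
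\end{proof}

\section{A free and discrete counterexample}

In this final section we choose $\cG$ and $\Omega$, and prove Theorem~\ref{thm:main}. The plan is to build products out of the relations of a rigid group, in such a way that breaking a relation shortens one of the products.

Represent $h$ by the diagonal matrix with entries $\sqrt2+1$ and $\sqrt2-1$, and let
\[
\sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\tau=\tfrac12\big(\sqrt3\,I+\sigma^{-1}h\big),\qquad g=h^6.
\]
Since $\sigma^{-1}h$ has trace $0$ and determinant $1$, we have $\tau\in\SL$ and $\tau^3=\sigma^{-1}h$. Moreover,
\[
\tr\sigma=0,\qquad\tr\tau=\sqrt3,\qquad\tr\sigma\tau=\sqrt2.
\]
It follows that each of the four \emph{relators}
\begin{equation}\label{eq:relators}
\sigma^4,\qquad\tau^{12},\qquad(\sigma\tau)^8,\qquad\big(g^{-1}(\sigma\tau^3)^6\big)^2
\end{equation}
is equal to $I$. As formal products in $\sigma$, $\tau$ and $g$, they have even lengths, at most $50$.

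Let $\Gamma$ be the countable group of transformations generated by $\sigma$ and $\tau$. Choose $p\in\mathbb{R}\setminus\Gamma(0)$ with trivial stabiliser in $\Gamma$. Choose $t\in\SL$ such that
\begin{equation}\label{eq:t}
t(p)=0,\qquad t(\infty)\neq\infty,\qquad t(q)\notin\Gamma(p)\ \text{ for all }q\in\Gamma(p)\cup\{0\}.
\end{equation}
This is possible because, among the transformations with $t(p)=0$, the other requirements exclude only countably many sets of measure zero. Let $\cG=\{\sigma,\tau,g,t\}$.

Given a positive integer $m$, let $\Omega_m$ consist of the $24$ formal products
\[
\omega=g^n\,t\,u\,t^{-1},\qquad u=g^m\tau^jr^{\pm1}\tau^{-j}g^{-m},
\]
where $r$ is a relator, $j\in\{0,1,2\}$, and $n$ is defined by the condition that $u$ has length $2n-2$. Note that $n\leq m+28$.

\begin{lemma}\label{lem:admissible}
For large $m$, every product in $\Omega_m$ is admissible.
\end{lemma}
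\begin{proof}
The product $\omega$ has length $K=3n$ and value $g^n=h^{2K}$, so $b_K$ is the identity. Let $u_l\in\Gamma$ be the product of the first $l-1$ factors of $u$. Then
\[
b_k=h^{4k}\quad(0\leq k\leq n),\qquad b_{n+l}=h^{2(2n-l)}tu_l\quad(1\leq l\leq2n-1).
\]
For $1<l<2n-1$, the map $u_l$ is either a nontrivial power of $g$ or of the form $g^mf$, where $f$ belongs to a finite set that does not depend on $m$. So, for large $m$, the map $u_l$ is the identity only when $l=1$ or $l=2n-1$.

Fix $s\in\cG$. Each of the maps $b_k$ and $b_ks^{-1}$ has the form $h^{2a}e$, where $a$ is an integer and $e$ belongs to
\[
\begin{array}{ll}
\{I,s^{-1}\}\cup t\Gamma&\text{if } s=\sigma\text{ or }s=\tau,\\
\{I\}\cup t\Gamma&\text{if } s=g,\\
\{I,t^{-1}\}\cup t\Gamma\cup t(\Gamma\setminus\{I\})t^{-1}&\text{if } s=t.
\end{array}
\]
In each case the points $e^{-1}(0)$ are distinct, by the choice of $p$, by \eqref{eq:t}, and because $\sigma$ and $\tau$ are elliptic. This proves (ii), and shows that $a$ and $e$ are determined by the map $h^{2a}e$.

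It follows at once that the maps $b_k$ are distinct, and hence so are the maps $b_ks^{-1}$. Suppose that $b_k=b_{k'}s^{-1}$. If $k>n$, then $e\in t\Gamma$, so $s\neq t$ and $k'>n$. Comparing exponents gives $k=k'$, which is absurd. If $k\leq n$, then $e=I$ and $a=2k$ is even. But $b_{k'}s^{-1}$ has $e=I$ only if $s=g$ and $k'\leq n$, when $a=2k'-3$, or if $s=t$ and $k'=n+l$ with $l\in\{1,2n-1\}$, when $a=2n-l$. In both cases $a$ is odd. This proves (i).
\end{proof}

\begin{lemma}\label{lem:rigid}
For each large $m$, there is a neighbourhood of $(\sigma,\tau,g,t)$ in $\SL^4$ with the following property. If $(\widetilde\sigma,\widetilde\tau,\widetilde g,\widetilde t\,)$ belongs to this neighbourhood and $\ell(\widetilde\omega)\geq\ell(\omega)$ for all $\omega\in\Omega_m$, then $\tr\widetilde\sigma=0$.
\end{lemma}
\begin{proof}
Write $X^\circ=X-\tfrac12(\tr X)I$ for the traceless part of a matrix $X$. Let $\varepsilon$ be the largest of the four numbers $\|\widetilde r^{\,\circ}\|$, where $r$ runs over the relators \eqref{eq:relators}. Since $\widetilde r$ is close to $I$ and has determinant $1$, we have $\tr\widetilde r=2+O(\varepsilon^2)$.

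For $X\in\SL$ we have $(X^q)^\circ=U_{q-1}(\tfrac12\tr X)X^\circ$, where $U_{q-1}$ is the Chebyshev polynomial of the second kind, whose zeros are simple. Applying this to the first three relators, we see that the traces of $\widetilde\sigma$, $\widetilde\tau$ and $\widetilde\sigma\widetilde\tau$ differ from $0$, $\sqrt3$ and $\sqrt2$ by $O(\varepsilon)$. The trace of $(\widetilde\sigma\widetilde\tau^3)^6$ is a polynomial in these three traces, and the fourth relator shows that $\widetilde g=(\widetilde\sigma\widetilde\tau^3)^6+O(\varepsilon)$. Thus, writing $\theta=\tfrac12\ell(g)$ and $\widetilde\theta=\tfrac12\ell(\widetilde g)$, we have
\begin{equation}\label{eq:theta}
|\tr\widetilde\sigma|\leq c_1\varepsilon\quad\text{and}\quad|\widetilde\theta-\theta|\leq c_1\varepsilon,
\end{equation}
where the constant $c_1$ does not depend on $m$.

Let $P=g^\circ/\sinh\theta$, so that $g^n=\cosh(n\theta)I+\sinh(n\theta)P$, and define
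\[
P_j=(tg^m\tau^j)^{-1}P\,(tg^m\tau^j),\qquad j=0,1,2.
\]
Define $\widetilde P$ and $\widetilde P_j$ in the same way from the perturbed matrices. The matrix $t^{-1}Pt$ has eigendirections $p$ and $t^{-1}(\infty)$, neither of which is $\infty$, so its lower left entry is not zero. As $m\to\infty$, therefore, $e^{-2m\theta}P_j$ tends to a nonzero nilpotent matrix with kernel $\tau^{-j}(0)$. These three points are distinct, so the three limits form a basis of the space of traceless matrices. Hence there is a constant $c_2>0$ such that
\begin{equation}\label{eq:lower}
\max_j|\tr(\widetilde P_jX)|\geq c_2e^{2m\theta}\|X\|\qquad\text{for all traceless }X,
\end{equation}
provided that $m$ is large and the neighbourhood is small enough in terms of $m$.

The two products in $\Omega_m$ with given $r$ and $j$ satisfy
\[
\tr\widetilde\omega=\cosh(n\widetilde\theta)\tr\widetilde r\pm\sinh(n\widetilde\theta)\tr(\widetilde P_j\widetilde r^{\,\circ}).
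\]
Both traces are positive, and by hypothesis both are at least $2\cosh(n\theta)$. So
\[
|\tr(\widetilde P_j\widetilde r^{\,\circ})|\leq\frac{\cosh(n\widetilde\theta)(\tr\widetilde r-2)+2\big(\cosh(n\widetilde\theta)-\cosh(n\theta)\big)}{\sinh(n\widetilde\theta)}\leq(3c_1n+1)\varepsilon,
\]
by \eqref{eq:theta}, again provided that the neighbourhood is small enough in terms of $m$. Choose $r$ with $\|\widetilde r^{\,\circ}\|=\varepsilon$ and apply \eqref{eq:lower} to obtain
\[
c_2e^{2m\theta}\varepsilon\leq\big(3c_1(m+28)+1\big)\varepsilon.
\]
If $m$ is large, then this forces $\varepsilon=0$, and so $\tr\widetilde\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m$ large enough for Lemmas~\ref{lem:admissible} and~\ref{lem:rigid}, and let $\cF$ be the nonelementary, free and discrete tuple that Theorem~\ref{thm:chain} provides for $\Omega_m$. By that theorem and Lemma~\ref{lem:rigid}, there is a neighbourhood of $\cF$ in which every tuple outside $\cE$ satisfies
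\[
\tr\big(\widetilde x_\sigma^{\,-1}\widetilde x_\sigma'\big)=0.
\]
This equation defines a subset of $\SL^N$ with empty interior. Since $\cH$ is open and disjoint from $\cE$, it does not meet the neighbourhood. Therefore $\cF\notin\overline{\cH}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABY} A. Avila, J. Bochi and J.-C. Yoccoz, \emph{Uniformly hyperbolic finite-valued $\mathrm{SL}(2,\mathbb{R})$-cocycles}, Comment. Math. Helv. \textbf{85} (2010), 813--884.

\bibitem{Be} A. F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, New York, 1983.

\bibitem{Ch} A. Christodoulou, \emph{Parameter spaces of locally constant cocycles}, arXiv:2009.14511.

\bibitem{JS1} M. Jacques and I. Short, \emph{Repeated compositions of M\"obius transformations}, arXiv:1609.01261.

\bibitem{JS2} M. Jacques and I. Short, \emph{Semigroups of isometries of the hyperbolic plane}, arXiv:1609.00576.

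\bibitem{NS} H. Namazi and J. Souto, \emph{Non-realizability and ending laminations: proof of the density conjecture}, Acta Math. \textbf{209} (2012), 323--395.

\bibitem{Oh} K. Ohshika, \emph{Realising end invariants by limits of minimally parabolic, geometrically finite groups}, Geom. Topol. \textbf{15} (2011), 827--890.

\bibitem{Yo} J.-C. Yoccoz, \emph{Some questions and remarks about $\mathrm{SL}(2,\mathbb{R})$ cocycles}, in Modern dynamical systems and applications, Cambridge Univ. Press, Cambridge, 2004, 447--458.

\end{thebibliography}

\end{document}
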